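\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{g_{\mathrm{Min}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp rigidity in the Lorentzian Calder\'on problem]{Sharp rigidity in the Lorentzian Calder\'on problem with plane wave data}
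\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of plane waves distinguish a time-dependent Lorentzian metric on $\R^{1+n}$, $n \geq 2$, from the Minkowski metric. Oksanen, Rakesh and Salo proved that a particular set of $n(n+3)/2$ directions does so, for globally hyperbolic metrics that are Minkowski outside a cylinder and have a unique continuation property. We show that a set of directions suffices if and only if one of its orthogonal projections to a hyperplane lies on no quadric. The optimal number of directions is therefore $n(n+1)/2$. Unique continuation is allowed to fail on a finite dimensional space, and it is not needed at all if the time-reversed waves are measured too. We also prove, with no unique continuation assumption, that every nonflat metric is detected by the plane waves from almost any single direction.
\end{abstract}

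\maketitle

\section{Introduction}

\subsection{Background}

The Lorentzian Calder\'on problem asks whether boundary measurements of solutions to the wave equation $\Box_g u = 0$ determine the Lorentzian metric $g$, up to diffeomorphisms fixing the boundary. For metrics $-dt^2 + h(x)$ it is solved by the Boundary Control method \cite{BK92} together with Tataru's unique continuation theorem \cite{Tat95}, and this approach extends to coefficients that are analytic in time \cite{Esk07}. When the dependence on time is only smooth, unique continuation can fail \cite{Ali83}. Results within a fixed conformal class are obtained under geometric conditions in \cite{AFO22, AFO25, FO26}, and counterexamples on certain noncompact domains are given in \cite{OS26}.

Oksanen, Rakesh and Salo \cite{ORS24} proved a rigidity theorem in which the conformal class is unknown and the data are formally determined. They consider a globally hyperbolic metric on $\R^{1+n}$ that is Minkowski outside a cylinder and has a unique continuation property at large times. If its response to the plane waves from $n(n+3)/2$ specified directions is the Minkowski response, then it is isometric to the Minkowski metric. This number of directions is what it takes to pin down the light cone at one point. The later work \cite{ORS26} treats compactly supported perturbations and allows the reference metric to vary. It relies on a pointwise spanning condition, which again requires at least $n(n+3)/2$ directions. For the smaller class of metrics $-dt^2 + h(x)$, rigidity is proved in \cite{ORS24b} with $n(n+1)/2$ directions and a single time delay.

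In this article we characterize the sets of directions for which the theorem of \cite{ORS24} holds. The minimal size of such a set turns out to be $n(n+1)/2$, which is the number of components of a metric modulo diffeomorphisms. We also weaken the unique continuation assumption, and we remove it in two settings.

\subsection{Main results}

Let $n \geq 2$, let $B$ be the open unit ball in $\R^n$, and write
\[
\cC = \R \times \overline{B}, \qquad \cE = \R^{1+n} \setminus \cC, \qquad \gm = -dt^2 + dx^2.
\]
We consider smooth Lorentzian metrics $g$ on $\R^{1+n}$ such that
\begin{gather}
g = \gm \text{ in } \cE, \label{a1} \\
g \text{ is globally hyperbolic,} \label{a2}
\end{gather}
with the standard time orientation in $\cE$. The wave operator is $\Box_g = -|g|^{-1/2} \p_j |g|^{1/2} g^{jk} \p_k$, where repeated indices are summed from $0$ to $n$. We call $g$ \emph{trivial} if $g = F^* \gm$ for a diffeomorphism $F$ of $\R^{1+n}$ with $F = \id$ in $\cE$.

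For $\omega \in S^{n-1}$ put $\ell_\omega = t - x \cdot \omega$ and $\xi_\omega = d\ell_\omega = (1,-\omega)$. Let $H$ be the Heaviside function and let $s \in \R$. The \emph{forward plane wave} $U^+_{\omega,s}$ is the solution of $\Box_g U = 0$ that equals $H(\ell_\omega - s)$ in the distant past. The \emph{backward plane wave} $U^-_{\omega,s}$ is the solution that equals $H(\ell_\omega - s)$ in the distant future; see \eqref{Udef}. For a set $\Omega \subset S^{n-1}$ the measurements are
\[
\cF^{\pm}_{\Omega}(g) = \big( U^{\pm}_{\omega,s}|_{\R \times \p B} \big)_{\omega \in \Omega, \, s \in \R}.
\]
The data in \cite{ORS24} are $\cF^+_\Omega(g)$. We call $\omega$ \emph{transparent} for $g$ if $\cF^+_{\{\omega\}}(g) = \cF^+_{\{\omega\}}(\gm)$.

Let $\cN_g$ be the space of smooth solutions of $\Box_g u = 0$ that are defined in some half space $\{t > r\}$ and supported in $\cC$. Two such solutions are identified if they agree for large $t$. They are exactly the zero extensions of smooth solutions in $(r,\infty) \times \overline B$ with vanishing lateral Cauchy data, so the unique continuation assumption of \cite{ORS24} reads $\cN_g = 0$. Thus \cite[Theorem 1.1]{ORS24} states that $g$ is trivial if it satisfies \eqref{a1}--\eqref{a2}, if $\cN_g = 0$, and if the directions $\pm e_j$ and $(e_j+e_k)/\sqrt{2}$, $j<k$, are transparent.

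\begin{Definition}
A set $\Omega \subset S^{n-1}$ is \emph{admissible} if there is $\nu \in S^{n-1}$ such that no nonzero polynomial of degree at most two on $\nu^\perp$ vanishes on the orthogonal projection of $\Omega$ to $\nu^{\perp}$.
\end{Definition}

Our main result is the following.

\begin{Theorem} \label{thm_main}
For any set $\Omega \subset S^{n-1}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is admissible.
\item[(b)] Every metric that satisfies \eqref{a1}--\eqref{a2}, $\dim \cN_g < \infty$ and $\cF^+_\Omega(g) = \cF^+_\Omega(\gm)$ is trivial.
\item[(c)] Every metric that satisfies \eqref{a1}--\eqref{a2} and $\cF^{\pm}_\Omega(g) = \cF^{\pm}_\Omega(\gm)$ for both signs is trivial.
\end{enumerate}
If $\Omega$ is not admissible, there are time-independent nonflat metrics, arbitrarily close to $\gm$ in $C^\infty$, that satisfy \eqref{a1}--\eqref{a2}, $\cN_g = 0$ and $\cF^{\pm}_\Omega(g) = \cF^{\pm}_\Omega(\gm)$.
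\end{Theorem}

The condition $\dim \cN_g < \infty$ in (b) holds, for instance, for all nontrapping metrics that are periodic in time (Example \ref{ex_periodic}). Part (c) assumes no unique continuation, and for finite $\Omega$ its data are still formally determined.

\begin{Corollary} \label{cor_number}
The smallest number of directions for which {\rm (b)} or {\rm (c)} holds is $N = n(n+1)/2$. One may take
\begin{equation} \label{explicit}
\Omega = \{ e_j : 1 \leq j \leq n \} \cup \{ (e_j+e_k)/\sqrt{2} : 1 \leq j < k \leq n \},
\end{equation}
or any $N$-tuple from a certain open dense subset of $(S^{n-1})^N$. If $n=2$, any three distinct directions will do.
\end{Corollary}

In particular, the directions $-e_j$ in \cite{ORS24} are superfluous, and all the waves may be sent from an arbitrarily small cap.

For perturbations with compact support in space and time the criterion is slightly different. View real symmetric matrices $h = (h^{jk})_{j,k=0}^n$ as quadratic forms on covectors, and set
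\[
\cS_\Omega = \{ h : h(\xi_\omega, \xi_\omega) = 0 \text{ for all } \omega \in \Omega \}.
\]
A covector $\zeta \neq 0$ is \emph{regular} for $\Omega$ if the only $h \in \cS_\Omega$ with $h \zeta = 0$ is $h = 0$. We will see that $\Omega$ is admissible exactly when some covector of the form $(0,\nu)$ is regular.

\begin{Theorem} \label{thm_compact}
Consider globally hyperbolic metrics that equal $\gm$ outside a compact subset of $\cC$. If $\Omega$ has a regular covector, every such metric with $\cF^+_\Omega(g) = \cF^+_\Omega(\gm)$ is trivial. If $\Omega$ has no regular covector, as is the case whenever $|\Omega| < n(n+1)/2$, then there are nonflat metrics in this class, arbitrarily close to $\gm$ in $C^\infty$, with $\cF^{\pm}_\Omega(g) = \cF^{\pm}_\Omega(\gm)$.
\end{Theorem}

The next theorem uses only forward waves and assumes nothing about $\cN_g$.

\begin{Theorem} \label{thm_ae}
Let $g$ satisfy \eqref{a1}--\eqref{a2} and suppose that $g$ is not trivial. Then the set of transparent directions has measure zero in $S^{n-1}$. If $n = 2$, it is finite.
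\end{Theorem}

Equality of the Dirichlet-to-Neumann maps of $g$ and $\gm$ on $\R \times \p B$ makes every direction transparent. This is shown in the proof of \cite[Corollary 1.3]{ORS24} using only \eqref{a1}--\eqref{a2}. Hence the unique continuation assumption can be deleted from that corollary.

\begin{Corollary}
If $g$ satisfies \eqref{a1}--\eqref{a2} and has the same Dirichlet-to-Neumann map on $\R \times \p B$ as $\gm$, then $g$ is trivial.
\end{Corollary}

One case remains open. We do not know whether the forward waves from a fixed finite set of directions suffice for metrics with $\dim \cN_g = \infty$.

\subsection{Methods}

We start from the result of \cite{ORS24} that a transparent direction $\omega$ gives a global solution $\varphi_\omega$ of the eikonal equation, equal to $\ell_\omega$ in $\cE$. The ideas of showing that $\Box_g \varphi_\omega = 0$ and of building the isometry from these functions are also taken from that article. We add three ingredients.

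\begin{enumerate}
\item[1.] Use $n+1$ of the functions $\varphi_\omega$ as coordinates. Then the matrix $h^{jk} = |g|^{1/2} g^{jk} - \gm^{jk}$ satisfies the \emph{linear} system with constant coefficients
\begin{equation} \label{system}
\p_j h^{jk} = 0, \qquad h \in \cS_\Omega.
\end{equation}
The first equation is the classical harmonic coordinate condition of general relativity \cite{Foc64}. Using it is what saves $n$ directions. The regular covectors are the noncharacteristic covectors of \eqref{system}, and small solutions of \eqref{system} produce the counterexamples.

\item[2.] The forward and backward waves are trivial on opposite sides of the front $\{\varphi_\omega = s\}$. Wherever they coincide, one obtains $\Box_g \varphi_\omega = 0$. Their difference solves the wave equation across the front, so local unique continuation applies to it. A related matching of two waves along a front appears in \cite{RS20}.

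\item[3.] We enlarge the region where $g$ is known to be flat, one layer at a time, in the spirit of the convex foliation arguments in \cite{UV16, Ste17}. At the edge of this region $g$ agrees with $\gm$ to first order. Pseudoconvexity can therefore be checked for $\gm$, and nothing needs to be assumed about the part of $g$ not yet reached.
\end{enumerate}

\subsection*{Organization}

Section \ref{sec_pw} discusses plane waves and Section \ref{sec_adm} the algebra of admissible sets. The layer stripping argument is in Section \ref{sec_layer}. Sections \ref{sec_rigidity} and \ref{sec_invisible} prove the positive and the negative parts of Theorems \ref{thm_main} and \ref{thm_compact}. Theorem \ref{thm_ae} is proved in Section \ref{sec_infinite}.

\section{Forward and backward plane waves} \label{sec_pw}

In this section $g$ satisfies \eqref{a1}--\eqref{a2}, $\tau$ is a Cauchy temporal function, and $J^{\pm}$ denote the causal future and past. We write $P_g = |g|^{1/2} \Box_g$, which is formally self-adjoint for Lebesgue measure, and $P_0 = \Box_{\gm}$. The following proposition collects what we need from \cite{ORS24}. No part of it depends on unique continuation.

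\begin{Proposition}[\cite{ORS24}] \label{prop_ors}
\leavevmode
\begin{enumerate}
\item[(a)] For compactly supported $f \in H^\sigma$ there are unique $G_{\pm} f \in H^{\sigma+1}_{\mathrm{loc}}$ with $P_g G_{\pm} f = f$ and $\supp(G_{\pm} f) \subset J^{\pm}(\supp f)$. A solution of $P_g u = 0$ in $\R^{1+n}$ that vanishes for $\tau \ll 0$ or for $\tau \gg 0$ is zero.
\item[(b)] Along a sequence in $\cC$, one has $\tau \to \pm \infty$ if and only if $t \to \pm \infty$.
\item[(c)] Let $\omega$ be transparent. Then $U^+_{\omega,s} = H(\ell_\omega - s)$ in $\cE$ for all $s$, and there is $\varphi_\omega \in C^\infty(\R^{1+n})$ with
\[
g(d\varphi_\omega, d\varphi_\omega) = 0, \qquad d\varphi_\omega \neq 0, \qquad \varphi_\omega = \ell_\omega \text{ in } \cE.
\]
This function is nondecreasing along future-directed causal curves, and $\varphi_\omega \to \pm \infty$ as $t \to \pm \infty$ in $\cC$.
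\end{enumerate}
\end{Proposition}

In the numbering of the 2024 arXiv version, (a) and (b) are Propositions 2.5 and 2.6, and (c) combines Theorems 1.5--1.7 with Lemmas 4.3, 4.4 and 6.1. It is a standard consequence of (a) that $G_{\pm} P_g f = f$ for compactly supported $f$, and that $G_+$ and $G_-$ are transposes of each other; see \cite[Section 3.4]{BGP07}.

The distribution $P_g H(\ell_\omega - s)$ is supported in the compact set $\cC \cap \{\ell_\omega = s\}$, and the plane waves are
\begin{equation} \label{Udef}
U^{\pm}_{\omega,s} = H(\ell_\omega - s) - G_{\pm} P_g H(\ell_\omega - s).
\end{equation}
If $\iota(t,x) = (-t,-x)$, then $(1 - U^-_{\omega,s}) \circ \iota$ is the forward wave of $\iota^* g$ with direction $\omega$ and delay $-s$. Therefore $\cF^-_\Omega(g)$ is well defined, and by (c) the equality $\cF^-_\Omega(g) = \cF^-_\Omega(\gm)$ implies
\begin{equation} \label{backward}
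U^-_{\omega,s} = H(\ell_\omega - s) \text{ in $\cE$, for all $\omega \in \Omega$ and $s \in \R$.}
\end{equation}

\begin{Lemma} \label{lem_cone}
If $K$ is compact, then $J^{\pm}(K) \subset \{ \pm t \geq |x| - C \}$ for some $C$.
\end{Lemma}

\begin{proof}
We treat $J^-(K)$, the other case being symmetric. On this set $\tau$ is bounded above. By Proposition \ref{prop_ors} (b), there is $C$ such that $t + |x| \leq C$ on $K \cup (J^-(K) \cap \cC)$. A future-directed causal curve from any other point to $K$ is causal for $\gm$ until it first meets $K \cup \cC$, and $t + |x|$ is nondecreasing on that part of the curve.
\end{proof}

Let $\omega$ be transparent. Write $\varphi = \varphi_\omega$ and $q = P_g \varphi$, so that $\supp q \subset \cC$. By the eikonal equation, $P_g H(\varphi - s) = q \, \delta(\varphi - s)$. Since $H(\varphi - s) - H(\ell_\omega - s)$ has compact support, \eqref{Udef} becomes
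\[
U^{\pm}_{\omega,s} = H(\varphi - s) - v^{\pm}_s, \qquad v_s^{\pm} = G_{\pm}(q \, \delta(\varphi - s)).
\]
The source $q \, \delta(\varphi - s)$ is in $H^{-1}$ and has compact support. Proposition \ref{prop_ors} thus gives
\begin{equation} \label{tails}
v_s^{\pm} \in L^2_{\mathrm{loc}}, \qquad \supp v_s^{\pm} \subset \{ \pm(\varphi - s) \geq 0 \}, \qquad v_s^+ = 0 \text{ in } \cE.
\end{equation}
For a test function $\phi$, the pairing $\langle v_s^{\pm}, \phi \rangle = \langle \delta(\varphi - s), q \, G_{\mp} \phi \rangle$ is continuous in $s$. For $\beta \in C^\infty_c(\R)$ we define
\begin{equation} \label{wdef}
w_{\omega,\beta} = (G_+ - G_-)(q \, \beta(\varphi)) = \int \beta(s) (v_s^+ - v_s^-) \, ds.
\end{equation}
This is a smooth solution of $\Box_g w = 0$ in $\R^{1+n}$, because $q \, \beta(\varphi) \in C^\infty_c$.

\begin{Lemma} \label{lem_W}
Let $\Omega$ consist of transparent directions, and let $\cW$ be the linear span of the functions $w_{\omega,\beta}$ with $\omega \in \Omega$ and $\beta \in C^\infty_c(\R)$.
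\begin{enumerate}
\item[(a)] Each $w \in \cW$ vanishes in $\cE \cap \{t > T_w\}$ for some $T_w$. The resulting linear map $\cW \to \cN_g$ is injective.
\item[(b)] If \eqref{backward} holds, then each $w \in \cW$ vanishes in $\cE$.
\item[(c)] If all $w \in \cW$ vanish in an open set $O$, then $\Box_g \varphi_\omega = 0$ in $O$ for all $\omega \in \Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{tails}--\eqref{wdef} we have $w = w^+ - w^-$, where $w^+$ is supported in $\cC$ and $w^-$ in the past of a compact set. So $w^-$ vanishes for large $\tau$, and by Lemma \ref{lem_cone} also for large $t$. This proves the first claim. If $w = 0$ for large $t$, then so is $w^+$. Hence $w^+ = 0$ for large $\tau$ by Proposition \ref{prop_ors} (b). Thus $w = 0$ for large $\tau$, and so $w = 0$ everywhere.

(b) In this case both $v_s^+$ and $v_s^-$ vanish in $\cE$.

(c) By \eqref{wdef} and continuity in $s$, we have $v_s^+ = v_s^-$ in $O$ for each $s$. By \eqref{tails} the common value is an $L^2_{\mathrm{loc}}$ function supported in the hypersurface $\{\varphi = s\}$, so it is zero. Applying $P_g$ gives $q \, \delta(\varphi - s) = 0$ in $O$. Since $s$ is arbitrary, $q = 0$ in $O$.
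\end{proof}

\section{Admissible sets of directions} \label{sec_adm}

Let $\nu \in S^{n-1}$. The forms $h$ with $h \, (0,\nu) = 0$ are the quadratic forms on $\R \times \nu^\perp$, composed with the orthogonal projection. Through $\omega \mapsto h(\xi_\omega, \xi_\omega)$ they correspond bijectively to polynomials of degree at most two in the projection of $\omega$ to $\nu^\perp$. Hence $\Omega$ is admissible if and only if some $(0,\nu)$ is regular.

Let $m = \dim \cS_\Omega$, which is positive since $\gm^{-1} \in \cS_\Omega$. Fix a basis of $\cS_\Omega$, and let $L(\zeta)$ be the $(1+n) \times m$ matrix of the map $h \mapsto h \zeta$. Its entries are linear in $\zeta$, and $\zeta$ is regular exactly when $L(\zeta)$ has rank $m$.

\begin{Lemma} \label{lem_alg}
Let $\zeta_*$ be regular for $\Omega$.
\begin{enumerate}
\item[(a)] One has $|\Omega| \geq n(n+1)/2$, and $\zeta_*$ is regular for some subset of $\Omega$ with exactly $n(n+1)/2$ elements.
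\item[(b)] The covectors $\xi_\omega$, $\omega \in \Omega$, span $\R^{1+n}$.
\item[(c)] There is a homogeneous polynomial $D$ with $D(\zeta_*) \neq 0$ such that every smooth solution of \eqref{system} in an open set satisfies $D(\p) h = 0$. Every $\zeta$ with $D(\zeta) \neq 0$ is regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The forms with $h \zeta_* = 0$ make up a space of dimension $n(n+1)/2$. Regularity means that the functionals $h \mapsto h(\xi_\omega, \xi_\omega)$ span its dual.

(b) Suppose that a vector $X \neq 0$ is annihilated by all $\xi_\omega$. Then $\cS_\Omega$ contains the forms $\xi \mapsto \xi(X) \xi(Y)$, $Y \in \R^{1+n}$, which have rank at most two and fill a space of dimension $n+1$. It also contains $\gm^{-1}$, whose rank is $n+1 \geq 3$. So $m \geq n+2$, and $L(\zeta_*)$ cannot have rank $m$.

(c) Choose an $m \times m$ submatrix $L'$ of $L$ that is invertible at $\zeta_*$, and put $D = \det L'$. The coefficients of a solution $h$ in the chosen basis are annihilated by $L'(\p)$. Now apply the adjugate matrix of $L'(\p)$.
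\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_number}, assuming Theorem \ref{thm_main}]
The lower bound is Lemma \ref{lem_alg} (a). The projection of \eqref{explicit} along $e_1$ consists of the points $0$, $e_j$, $e_j/\sqrt{2}$ and $(e_j+e_k)/\sqrt{2}$ with $2 \leq j, k \leq n$ and $j \neq k$. A quadratic polynomial vanishing at these points has three zeros on each coordinate axis, so it contains only mixed terms. The last family of points forces these terms to vanish. Thus \eqref{explicit} is admissible.

For an $N$-tuple of directions, regularity of $(0,e_1)$ is the nonvanishing of an $N \times N$ determinant. This determinant is real-analytic on $(S^{n-1})^N$, and we have just seen that it is not identically zero. Finally, three distinct points of $S^1$ have distinct projections to a suitable line.
\end{proof}

\begin{Example}
The criteria in Theorems \ref{thm_main} and \ref{thm_compact} are different. Let $n = 3$ and $\Omega = \{\pm e_1, \pm e_2, \pm e_3\}$. The even polynomials of degree at most two on a plane form a space of dimension four, so one of them vanishes on any given projection of $\Omega$. Hence $\Omega$ is not admissible. On the other hand, $\cS_\Omega$ is given by $h^{0j} = 0$ and $h^{jj} = -h^{00}$ for $j = 1,2,3$. If such an $h$ annihilates $(1,1,1,1)$, then $h^{00} = 0$ and $h^{12} + h^{13} = h^{12} + h^{23} = h^{13} + h^{23} = 0$, so $h = 0$. These six directions therefore detect every nontrivial compactly supported perturbation, but miss some time-independent ones.
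\end{Example}

\section{Layer stripping} \label{sec_layer}

\subsection{Local unique continuation}

We use two classical theorems. The second is stated for wave operators and timelike surfaces, in which case strong pseudoconvexity reduces to \eqref{pc}.

\begin{Theorem} \label{thm_ucp}
Let $V$ be a neighborhood of $y_0$, let $\psi \in C^\infty(V)$ be real valued, and put $V^+ = V \cap \{\psi > \psi(y_0)\}$.
\begin{enumerate}
\item[(a)] {\rm (Holmgren, \cite[Theorem 8.6.5]{Hor}).} Let $D$ be a homogeneous polynomial with $D(d\psi(y_0)) \neq 0$. If $D(\p) u = 0$ in $V$ and $u = 0$ in $V^+$, then $u = 0$ near $y_0$.
\item[(b)] {\rm (H\"ormander, \cite[Theorem 28.3.4]{Hor}).} Let $g$ be a smooth Lorentzian metric in $V$, and suppose that at $y_0$
\begin{equation} \label{pc}
g(d\psi, d\psi) > 0, \qquad \nabla^2_g \psi(X,X) > 0 \text{ for all null $X \neq 0$ with $d\psi(X) = 0$.}
\end{equation}
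Then $y_0$ has a neighborhood $V'$ such that every smooth solution of $\Box_g u = 0$ in $V$ that vanishes in $V^+$ also vanishes in $V'$.
\end{enumerate}
\end{Theorem}

We record a standard consequence.

\begin{Lemma} \label{lem_small}
There is $\delta > 0$ with the following property. Let $g$ satisfy \eqref{a1} and $\|g - \gm\|_{C^1(\{t > r\})} \leq \delta$. Then every smooth solution of $\Box_g u = 0$ in $\{t > r\}$ that is supported in $\cC$ vanishes for $t > r+4$.
\end{Lemma}

\begin{proof}
Let $t_0 > r+4$ and $\psi = |x + 2e_1|^2 - \frac{1}{2}(t-t_0)^2$. The set $K = \cC \cap \{\psi \geq 1\}$ is compact, lies in $\{|t - t_0| \leq 4\}$, and contains $\{t_0\} \times \overline{B}$. On $K$ we have $\gm(d\psi,d\psi) \geq 4$, and the Hessian of $\psi$ equals $1$ on null vectors $(1,\theta)$. So \eqref{pc} holds for $g$ on $K$ if $\delta$ is small, independently of $t_0$. If $\supp u$ met $K$, a maximum point of $\psi$ on $K \cap \supp u$ would contradict Theorem \ref{thm_ucp} (b).
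\end{proof}

\subsection{Extending the flat region}

For the rest of this section we work in the following setting. The metric $g$ satisfies \eqref{a1}, the set $\Omega$ is finite, and $(0,e_1)$ is regular for $\Omega$. For each $\omega \in \Omega$ we are given $\varphi_\omega \in C^\infty(\R^{1+n})$ with
\begin{equation} \label{h1}
g(d\varphi_\omega, d\varphi_\omega) = 0, \qquad \varphi_\omega = \ell_\omega \text{ in } \cE, \qquad \varphi_\omega|_{\cC} \text{ is proper}.
\end{equation}
We are also given a family $\cW$ of smooth solutions of $\Box_g w = 0$ in $\R^{1+n}$ such that
\begin{equation} \label{h2}
\Box_g \varphi_\omega = 0 \text{ for all $\omega \in \Omega$, in any open set where all $w \in \cW$ vanish.}
\end{equation}

By Lemma \ref{lem_alg} (b) there are $\omega_0, \dots, \omega_n \in \Omega$ such that $\ell_{\omega_0}, \dots, \ell_{\omega_n}$ are linear coordinates. Define $F : \R^{1+n} \to \R^{1+n}$ by
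\[
\ell_{\omega_j} \circ F = \varphi_{\omega_j}, \qquad 0 \leq j \leq n.
\]
By \eqref{h1}, $F$ is smooth and proper, and $F = \id$ in $\cE$. It is not yet known to be a local diffeomorphism.

\begin{Proposition} \label{prop_layer}
\leavevmode
\begin{enumerate}
\item[(a)] If all $w \in \cW$ vanish in $\cE$, then $F$ is a diffeomorphism and $g = F^* \gm$.
\item[(b)] If all $w \in \cW$ vanish in $\cE \cap \{t > T\}$ for some $T \in \R$, then they all vanish in $\{t > r\}$ for some $r \in \R$.
\end{enumerate}
\end{Proposition}

Let $\cO$ be the largest open set in which
\[
g = F^* \gm, \qquad \varphi_\omega = \ell_\omega \circ F \text{ for all } \omega \in \Omega, \qquad w = 0 \text{ for all } w \in \cW.
\]
On $\cO$ the map $F$ is a local isometry. Let $D$ be the polynomial from Lemma \ref{lem_alg} (c) with $\zeta_* = (0,e_1)$. The following lemma extends $\cO$ across a surface.

\begin{Lemma} \label{lem_step}
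Suppose that $F$ maps a neighborhood $U$ of $p$ diffeomorphically onto a neighborhood $V$ of $y_0 = F(p)$. Let $\psi \in C^\infty(V)$ satisfy $D(d\psi(y_0)) \neq 0$, and let \eqref{pc} hold at $y_0$ for the metric $\gm$. If $U \cap \{\psi \circ F > \psi(y_0)\} \subset \cO$, then $p \in \cO$.
\end{Lemma}

\begin{proof}
We use $F$ as a chart, so that $g$, $\varphi_\omega$ and $w$ are defined in $V$, and $\varphi_{\omega_j} = \ell_{\omega_j}$. In $V^+$ we have $g = \gm$, $\varphi_\omega = \ell_\omega$ and $w = 0$. Hence $g$ and $\gm$ have the same $1$-jet at $y_0$, and \eqref{pc} holds for $g$.

By Theorem \ref{thm_ucp} (b), all $w \in \cW$ vanish in one neighborhood $V'$ of $y_0$. By \eqref{h2}, $\Box_g \varphi_\omega = 0$ in $V'$. Taking $\omega = \omega_0, \dots, \omega_n$ shows that all linear functions solve the wave equation in $V'$. In other words, $A^{jk} = |g|^{1/2} g^{jk}$ satisfies $\p_j A^{jk} = 0$ there.

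For any $\omega \in \Omega$, the function $\varphi_\omega - \ell_\omega$ now solves the wave equation in $V'$ and vanishes in $V' \cap V^+$. A second application of Theorem \ref{thm_ucp} (b) gives $\varphi_\omega = \ell_\omega$ near $y_0$. The eikonal equation then reads $A(\xi_\omega, \xi_\omega) = 0$.

It follows that $h = A - \gm^{-1}$ solves \eqref{system} near $y_0$, and so $D(\p) h = 0$. Since $h = 0$ in $V^+$, Theorem \ref{thm_ucp} (a) gives $h = 0$ near $y_0$. Finally $|\det A| = |g|^{(n-1)/2}$ and $n \geq 2$, so $|g| = 1$ and $g = \gm$ near $y_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_layer}]
We prove both parts together, taking $T = -\infty$ in (a). Thus $\cE \cap \{t > T\} \subset \cO$. Write $x = (x_1,x')$, and let $\mathbf{e} = (0,e_1)$, regarded as a vector in $\R^{1+n}$. We will construct a right inverse of $F$ by lifting lines parallel to $\mathbf{e}$.

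\emph{Step 1: lifting lines.} Call $y \in \{t > T\}$ \emph{accessible} if there is a continuous curve $\gamma : [0,\infty) \to \cO$ such that $F(\gamma(r)) = y + r\mathbf{e}$ for all $r$, and $\gamma(r) = y + r\mathbf{e}$ for large $r$. Since $F$ is a local isometry on $\cO$, the curve $\gamma$ is unique and it is a geodesic. Geodesics depend smoothly on their initial data. Hence the accessible points form an open set, on which $\Psi(y) = \gamma(0)$ is a smooth map into $\cO$ with $F \circ \Psi = \id$. Points of $\{t > T\}$ with $x_1 > 1$ or $|x'| > 1$ are accessible, and $\Psi = \id$ there.

\emph{Step 2: the surfaces.} For $t_* \in \R$ and $0 < \eps \leq 1$, put
\[
\psi = x_1 + \eps \big( |x'|^2 - \tfrac{1}{2}(t - t_*)^2 \big), \qquad Z = \{ \psi \geq -2, \ x_1 \leq 1, \ |x'| \leq 1 \}.
\]
The set $Z$ is compact and lies in $\{|t - t_*| \leq R\}$, where $R = \sqrt{8/\eps}$. On $Z$ we therefore have $d\psi = dx_1 + O(\sqrt{\eps})$. A null vector $(1,\theta)$ annihilated by $d\psi$ has $\theta_1 = O(\sqrt{\eps})$, and the Hessian of $\psi$ on this vector equals $\eps(1 - 2\theta_1^2)$. We can thus fix $\eps$, independently of $t_*$, so that at every point of $Z$ one has $D(d\psi) \neq 0$ and \eqref{pc} holds for $\gm$.

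\emph{Step 3: every point of $Y = \{ t > T + R, \ x_1 > -2 \}$ is accessible.} Suppose that $y_* \in Y$ is not, and let $t_*$ be its time coordinate. Then $y_* \in Z \subset \{t > T\}$. Let $y_0$ maximize $\psi$ over the nonempty compact set of inaccessible points of $Z$. Every point of $\{t > T\}$ with $\psi > \psi(y_0)$ is accessible, since it either lies in $Z$ or has $x_1 > 1$ or $|x'| > 1$. This applies in particular to $y_0 + r\mathbf{e}$ with $r > 0$.

As $F$ is proper, $\Psi(y_0 + r_k \mathbf{e})$ converges to a point $p$ for some sequence $r_k \downarrow 0$. Then $F(p) = y_0$. Since $p \in \overline{\cO}$, the identity $g = F^* \gm$ holds at $p$, so $DF(p)$ is invertible. Choose neighborhoods $U$ of $p$ and $V \subset \{t > T\}$ of $y_0$ such that $F : U \to V$ is a diffeomorphism and $V^+$ is connected.

The subset of $V^+$ where $\Psi = (F|_U)^{-1}$ is relatively closed. It is also open and nonempty, because it equals $V^+ \cap \Psi^{-1}(U)$ and contains $y_0 + r_k \mathbf{e}$ for large $k$. Hence $(F|_U)^{-1} = \Psi$ on $V^+$, and this map takes values in $\cO$. Lemma \ref{lem_step} gives $p \in \cO$. The curve $r \mapsto \Psi(y_0 + r\mathbf{e})$, extended by $p$ at $r = 0$, now shows that $y_0$ is accessible. This is a contradiction.

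\emph{Step 4: conclusion.} On the connected set $Y \cap \cE$, both $\Psi$ and $\id$ are continuous right inverses of the local diffeomorphism $F|_{\cO}$. They agree for $x_1 > 1$, hence on all of $Y \cap \cE$. We extend $\Psi|_Y$ by the identity and obtain a local diffeomorphism
\[
\Psi : \{t > T + R\} \to \cO, \qquad F \circ \Psi = \id, \qquad \Psi = \id \text{ outside } \cC.
\]
Note that if $\Psi(y_k) \to p$, then $y_k \to F(p)$. So $p = \Psi(F(p))$ whenever $F(p)$ is in the domain of $\Psi$.

If $T = -\infty$, the image of $\Psi$ is therefore open and closed. Hence $\Psi$ is onto, $F = \Psi^{-1}$ and $\cO = \R^{1+n}$. This proves (a).

If $T$ is finite, fix $T' > T + R$. The boundary of the open set $I = \Psi(\{t > T'\})$ lies in $\Psi(\{t = T'\})$. The latter set is contained in some half space $\{t \leq r\}$, since $\Psi = \id$ outside $\cC$. The connected set $\{t > r\}$ meets $I$ and misses $\p I$, so it is contained in $I \subset \cO$. This proves (b).
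\end{proof}

\section{Proofs of the rigidity results} \label{sec_rigidity}

\begin{Proposition} \label{prop_rigid}
Let $g$ satisfy \eqref{a1}--\eqref{a2}, and let $\Omega$ be an admissible set of transparent directions. If \eqref{backward} holds, or if $\dim \cN_g < \infty$, then $g$ is trivial.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem_alg} (a) and a rotation, we may assume that $\Omega$ is finite and that $(0,e_1)$ is regular. Take $\varphi_\omega$ from Proposition \ref{prop_ors} (c) and $\cW$ from Lemma \ref{lem_W}. Then \eqref{h1} holds, and \eqref{h2} is Lemma \ref{lem_W} (c). By Proposition \ref{prop_layer} (a), it is enough to show that all $w \in \cW$ vanish in $\cE$. Under \eqref{backward}, this is Lemma \ref{lem_W} (b).

If $\dim \cN_g < \infty$, then $\cW$ has a finite basis by Lemma \ref{lem_W} (a). Hence there is a single $T$ such that all $w \in \cW$ vanish in $\cE \cap \{t > T\}$. By Proposition \ref{prop_layer} (b) they vanish for large $t$. The injectivity in Lemma \ref{lem_W} (a) then gives $\cW = \{0\}$.
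\end{proof}

This proves that (a) implies (b) and (c) in Theorem \ref{thm_main}.

\begin{proof}[Proof of the first part of Theorem \ref{thm_compact}]
We may assume that $\Omega$ is finite. Lemma \ref{lem_small} gives $\cN_g = 0$. By Lemma \ref{lem_W} it follows that $\cW = \{0\}$ and that $\Box_g \varphi_\omega = 0$ everywhere. For large $|t|$, the function $\varphi_\omega - \ell_\omega$ then solves the Minkowski wave equation and is supported in $\cC$. By Lemma \ref{lem_small} and its time reversal, there is a compact $K \subset \cC$ outside which $g = \gm$ and $\varphi_\omega = \ell_\omega$ for all $\omega \in \Omega$.

By Lemma \ref{lem_alg} (c) the regular covectors are dense, so there is a spacelike regular covector $\zeta$. Choose an orthochronous Lorentz transformation $\Lambda_0$ such that $\Lambda_0^* \zeta$ is a multiple of $(0,e_1)$. Put $\Lambda = c \Lambda_0$, with $c > 0$ so large that $\Lambda^{-1}(K) \subset \cC$. Each $\Lambda^* \ell_\omega$ has the form $c_\omega \ell_{\tilde\omega}$ with $c_\omega > 0$ and $\tilde\omega \in S^{n-1}$, and $(0,e_1)$ is regular for the set of directions $\tilde\omega$.

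The metric $c^{-2} \Lambda^* g$ and the functions $c_\omega^{-1} \Lambda^* \varphi_\omega$ satisfy \eqref{a1}, \eqref{h1} and \eqref{h2} with $\cW = \{0\}$. Proposition \ref{prop_layer} (a) gives a diffeomorphism $\tilde F$ with $c^{-2} \Lambda^* g = \tilde F^* \gm$. By its definition, $\tilde F = \id$ outside $\Lambda^{-1}(K)$. Then $F = \Lambda \tilde F \Lambda^{-1}$ satisfies $g = F^* \gm$ and $F = \id$ outside $K$.
\end{proof}

\begin{Example} \label{ex_periodic}
Let $g$ satisfy \eqref{a1}--\eqref{a2} and be periodic in $t$. Suppose that no future inextendible null geodesic stays in $\cC$. We claim that $\dim \cN_g < \infty$.

Let $\Sigma = \{\tau = 0\}$. Let $X$ be the space of Cauchy data in $H^1 \times L^2$ on $\Sigma$, supported in the compact set $\Sigma \cap \cC$, whose solutions vanish in $\cE \cap \{\tau > 0\}$. This space is closed. Every inextendible null geodesic meets $\cE \cap \{\tau > 0\}$, so these solutions are smooth by propagation of singularities. The closed graph theorem and Rellich's compactness theorem give $d = \dim X < \infty$.

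The analogous space for the translate $\Sigma_k$ of $\Sigma$ by $k$ periods also has dimension $d$. Given $d+1$ elements of $\cN_g$, all defined for $t > r$, choose $k$ so that $J^+(\Sigma_k) \cap \cC \subset \{t > r\}$. The Cauchy data of their zero extensions on $\Sigma_k$ are linearly dependent, and hence so are the elements. Thus $\dim \cN_g \leq d$.
\end{Example}

\section{Invisible metrics} \label{sec_invisible}

We now complete the proofs of Theorems \ref{thm_main} and \ref{thm_compact}. Let $\mathcal{Z}$ be the space of covectors $(0,\nu)$, $\nu \in \R^n$, in the first case, and the space of all covectors in the second. We assume that $\mathcal{Z}$ contains no regular covector. In the second case this is automatic when $|\Omega| < n(n+1)/2$, by Lemma \ref{lem_alg} (a).

The matrix $L(\zeta)$ has rank less than $m$ for all $\zeta \in \mathcal{Z}$. Its columns are therefore linearly dependent over the field of rational functions on $\mathcal{Z}$. Clearing denominators, we obtain a nonzero polynomial map
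\[
Q : \mathcal{Z} \to \cS_\Omega, \qquad Q(\zeta) \zeta = 0.
\]
Let $\chi$ be a nonzero real function, in $C^\infty_c(B)$ in the first case and in $C^\infty_c(\R \times B)$ in the second. Put $h = Q(\p) \chi$, where in the first case only derivatives in $x$ occur. Then $h$ solves \eqref{system}, and $h \neq 0$ since the Fourier transform of $\chi$ is analytic. For small $\eps > 0$ define a Lorentzian metric $g$ by
\[
A = \gm^{-1} + \eps h, \qquad g^{jk} = |\det A|^{-1/(n-1)} A^{jk}.
\]
Then $|g|^{1/2} g^{jk} = A^{jk}$, the condition \eqref{a1} holds, and $g \to \gm$ in $C^\infty$ as $\eps \to 0$. The metric is independent of $t$ in the first case, and equals $\gm$ outside a compact set in the second.

If $\eps$ is small, $t$ is a temporal function and $|dx/dt| \leq 2$ along causal curves. So $\{t = 0\}$ is a Cauchy surface and \eqref{a2} holds. Lemma \ref{lem_small} gives $\cN_g = 0$. For $\omega \in \Omega$ we have
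\[
P_g H(\ell_\omega - s) = -(\p_j A^{jk}) (\xi_\omega)_k \, \delta(\ell_\omega - s) - A(\xi_\omega,\xi_\omega) \, \delta'(\ell_\omega - s) = 0.
\]
Hence $U^{\pm}_{\omega,s} = H(\ell_\omega - s)$ everywhere, and $\cF^{\pm}_\Omega(g) = \cF^{\pm}_\Omega(\gm)$.

It remains to show that $g$ is not flat. If it were, then by simple connectedness there would be a local isometry $F : (\R^{1+n}, g) \to (\R^{1+n}, \gm)$. Since $\cE$ is connected, we could arrange that $F = \id$ in $\cE$. The components of $F$ solve $\Box_g u = 0$, and so do the Cartesian coordinates because $\p_j A^{jk} = 0$. Since $\cN_g = 0$, the difference $F - \id$ would vanish for large $t$, and hence everywhere by Proposition \ref{prop_ors} (a). This would give $g = \gm$, contradicting $h \neq 0$. \qed

\section{Infinite sets of directions} \label{sec_infinite}

To prove Theorem \ref{thm_ae}, we show that sufficiently many transparent directions force \eqref{backward}. Call a set $E \subset S^{n-1}$ \emph{thick} if there is a point $\omega_* \in S^{n-1}$ such that any smooth function near $\omega_*$ that vanishes on $E$ vanishes to infinite order at $\omega_*$.

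If $\overline{E}$ has positive measure, then $E$ is thick. Indeed, take for $\omega_*$ a density point of $\overline E$, and note that a function vanishing to finite order has no zeros in some open cone near $\omega_*$. An infinite subset of $S^1$ is thick, with $\omega_*$ any accumulation point. A thick set is admissible, since a nonzero polynomial on $\nu^\perp$ defines a nonzero real-analytic function on $S^{n-1}$.

Let $G^0_{\pm}$ be the solution operators for $P_0$. The next lemma is a time domain version of Rellich's far field lemma, close in spirit to Friedlander's uniqueness results for radiation fields \cite{Fri73}. It requires no growth condition as $t \to -\infty$.

\begin{Lemma} \label{lem_rellich}
Let $E$ be thick, and let $\mu$ be a smooth function supported in $\cC \cap \{t \leq T\}$. If
\[
\int_{\{\ell_\omega > s\}} \mu \, dt \, dx = 0 \quad \text{for all $\omega \in E$ and $s \in \R$},
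\]
then $z = G^0_- \mu$ vanishes in $\cE$.
\end{Lemma}

\begin{proof}
We may assume that $\omega_* = e_1$. Put $u = t - x_1$ and $v = t + x_1$, so that $P_0 = 4 \p_u \p_v - \Delta_{x'}$. Fix $v_0 \in \R$ and $f \in C^\infty(\R)$ supported in $(v_0 + 2, \infty)$. For $k \in \R^{n-1}$ let
\[
\lambda_k = u + 2k \cdot x' + |k|^2 (v - v_0) = (1 + |k|^2) \ell_{\omega(k)} - |k|^2 v_0,
\]
where $\omega(k) = (1 - |k|^2, -2k)/(1 + |k|^2)$ is the stereographic chart at $e_1$. The product $\mu f(\lambda_k)$ has compact support, locally uniformly in $k$. Its integral is smooth in $k$, and it vanishes when $\omega(k) \in E$ because $f(\lambda_k) = \int f'(s) H(\lambda_k - s) \, ds$. Since $E$ is thick,
\[
\int \mu \, \pi_\alpha = 0, \qquad \pi_\alpha = \p_k^\alpha f(\lambda_k) |_{k=0},
\]
for every multi-index $\alpha$.

The function $\pi_\alpha$ solves $P_0 \pi_\alpha = 0$, is supported in $\{u > v_0 + 2\}$, and equals $(2x')^\alpha f^{(|\alpha|)}(u)$ on $\{v = v_0\}$. On $\cC$ we have $v \geq u - 2$, so $\mu \pi_\alpha$ is supported in $\{v > v_0\}$. Moreover $\supp z \subset \{t + |x| \leq T + 1\}$, and this set meets $\{u \geq v_0, \, v \geq v_0\}$ in a compact set. Integration by parts gives
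\[
0 = \int_{\{v > v_0\}} (P_0 z) \pi_\alpha \, du \, dv \, dx' = 4 \int_{\{v = v_0\}} z \, (2x')^\alpha f^{(|\alpha|+1)}(u) \, du \, dx'.
\]
Here $f^{(|\alpha|+1)}$ can be any function in $C^\infty_c((v_0+2, \infty))$. So for $u > v_0 + 2$ all moments of the compactly supported function $z(u,v_0,\,\cdot\,)$ vanish, and this function is zero.

Since $v_0$ was arbitrary, $z = 0$ in $\{x_1 < -1\}$. Now $P_0 z = 0$ in $\cE$, and $z$ vanishes for all times over an open subset of the connected set $\R^n \setminus \overline{B}$. The Holmgren--John uniqueness theorem gives $z = 0$ in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ae}]
Let $E$ be the set of transparent directions. It is enough to show that $g$ is trivial if $E$ is thick.

For $\phi \in C^\infty_c(\cE)$ put
\[
\mu_{\pm} = (P_0 - P_g) G_{\pm} \phi, \qquad z_{\pm} = G_{\pm} \phi - G^0_{\pm} \phi.
\]
Then $P_0 z_{\pm} = \mu_{\pm}$ and $\supp \mu_{\pm} \subset \cC$. By Lemma \ref{lem_cone}, both $\mu_{\pm}$ and $z_{\pm}$ are supported in $\{\pm t \geq -C\}$ for some $C$. Hence $z_{\pm} = G^0_{\pm} \mu_{\pm}$.

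We have $-P_g H(\ell_\omega - s) = (P_0 - P_g) H(\ell_\omega - s) = -(P_0 - P_g) H(s - \ell_\omega)$. Using \eqref{Udef} and taking transposes, we obtain
\begin{align}
\langle U^+_{\omega,s} - H(\ell_\omega - s), \phi \rangle &= \int_{\{\ell_\omega > s\}} \mu_-, \label{rec1} \\
\langle U^-_{\omega,s} - H(\ell_\omega - s), \phi \rangle &= -\int_{\{\ell_\omega < s\}} \mu_+. \label{rec2}
\end{align}
The integrations by parts are justified because in each case the relevant supports meet in a compact set.

For $\omega \in E$ the left side of \eqref{rec1} vanishes, by Proposition \ref{prop_ors} (c). Lemma \ref{lem_rellich} then gives $z_- = 0$ in $\cE$. In other words, $\langle (G_- - G^0_-) \phi, \phi' \rangle = 0$ for all $\phi, \phi' \in C^\infty_c(\cE)$. Taking transposes shows that $z_+ = 0$ in $\cE$ for every $\phi$. Thus $z_+$ is supported in $\cC \cap \{t \geq -C\}$, and
\[
\int_{\{\ell_\omega < s\}} \mu_+ = \langle H(s - \ell_\omega), P_0 z_+ \rangle = \langle P_0 H(s - \ell_\omega), z_+ \rangle = 0.
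\]
By \eqref{rec2}, the condition \eqref{backward} holds with $\Omega = E$. Since $E$ is admissible, Proposition \ref{prop_rigid} shows that $g$ is trivial.
\end{proof}

\end{document}
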